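\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\II}{{\rm II}}

\begin{document}

\title[Degeneration of K\"ahler manifolds and eigenvalues]
{Degeneration of K\"ahler manifolds and asymptotic expansion of the eigenvalues of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a one-parameter degeneration of compact K\"ahler manifolds $X_s$ with the metrics induced from the total space. We prove that every eigenvalue of the Laplacian of $X_s$ has a complete asymptotic expansion in powers of $1/\log|s|^{-1}$. The dimension and the central fiber are arbitrary, and the total space may be singular. The leading coefficients of the small eigenvalues form the spectrum of an explicit weighted graph. For Riemann surfaces the expansion converges, and the error is $O(|s|^\delta)$. We also prove, with explicit constants, the conjecture of Dai and Yoshikawa on the small eigenvalues of the Laplacian on $(n,0)$-forms.
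\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

If a compact hyperbolic surface is pinched along geodesics which cut it into $N$ pieces, then $N-1$ positive eigenvalues of its Laplacian tend to zero. Schoen-Wolpert-Yau \cite{SWY} found their order of magnitude, and Burger \cite{Burger} showed that their leading terms are the eigenvalues of a weighted graph. For metrics induced from the total space of a degeneration, the convergence of the spectrum is due to Ji-Wentworth \cite{JW} and Yoshikawa \cite{Yoshikawa}. The order of the small eigenvalues was found recently.

\begin{theorem}[Dai-Yoshikawa, Cao]
\label{thm:known}
Let $X$ be a K\"ahler manifold, and let $f\colon X\to S$ be a proper holomorphic map onto the unit disc, with connected fibers $X_s$ and smooth over $S\setminus\{0\}$. If the $k$-th positive eigenvalue $\lambda_k(s)$ of the Laplacian of $X_s$ tends to $0$ with $s$, then there are $C_0,C_1>0$ such that, for small $s\neq0$,
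$$
\frac{C_0}{\log|s|^{-1}}\leq\lambda_k(s)\leq\frac{C_1}{\log|s|^{-1}}.
$$
\end{theorem}

Dai-Yoshikawa \cite[Th.\,0.2]{DY} proved this by means of analytic torsion, for projective families of curves with $X_0$ reduced. In that setting they also showed that the product of the numbers $\lambda_k(s)\log|s|^{-1}$, taken over the small eigenvalues, has a limit. Cao \cite{Cao} proved the general case by pluripotential theory and proposed a conjectural non-Archimedean interpretation. Theorem~\ref{thm:known} does not say whether the individual limits exist, what they are, or how fast the other eigenvalues converge. These questions are raised in \cite[Problems 9.2--9.4]{DY}. We answer them by expanding every eigenvalue to all orders.

\medskip
\noindent{\bf Set up }
Let $X$ be a reduced and irreducible complex space of dimension $n+1\geq2$. Let $f\colon X\to S$ be a proper holomorphic map onto the unit disc, smooth with connected fibers over $S\setminus\{0\}$. Nothing is assumed along $X_0$. Let $\omega_X$ be a K\"ahler form on $X$, that is, a form which is locally the restriction of a K\"ahler form under an embedding in a manifold. For $s\neq0$, let $0=\lambda_0(s)<\lambda_1(s)\leq\cdots$ be the eigenvalues of $\square_s=\bar\partial^*\bar\partial$, which is half the Riemannian Laplacian, on the functions of $(X_s,\omega_X|_{X_s})$. We shrink $S$ whenever convenient.

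Fix a semi-stable reduction \cite{KKMS}. It consists of a base change $T\to S$, $s=t^\nu$, and a projective resolution $Y\to X\times_ST$ which is an isomorphism over $t\neq0$, such that $Y_0=\sum_{j\in I}D_j$ is a reduced divisor with simple normal crossings. Let $F\colon Y\to X$ be the induced map, and put
$$
\omega=F^*\omega_X,\qquad D_{ij}=D_i\cap D_j\ \ (i\neq j),\qquad
V_j=\int_{D_j}\omega^n,\qquad c_{ij}=\int_{D_{ij}}\omega^{n-1}.
$$
We call $D_j$, or $j$, {\em big} if $V_j>0$. Let $N$ be the number of big components. The open subset $M$ of $Y_0\setminus\Sing Y_0$ on which $\omega$ is positive has $N$ connected components. Let $\lambda_k(0)$, $k\geq0$, be the eigenvalues of the Friedrichs extension of $\bar\partial^*\bar\partial$ on $(M,\omega)$. For $a=(a_j)_{j\,{\rm big}}\in{\mathbf R}^N$, define
\begin{equation}
\label{eq:Q}
Q(a)=\nu\min\sum_{i<j}c_{ij}(a_i-a_j)^2,
\end{equation}
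where the minimum is taken over the values $a_j$ at the remaining indices. Let $0=\mu_0\leq\cdots\leq\mu_{N-1}$ be the eigenvalues of $Q$ with respect to $\sum_jV_ja_j^2$.

\begin{theorem}
\label{thm:main}
The following hold as $s\to0$.
\begin{itemize}
\item[(1)] For every $k\geq0$ there are real numbers $\lambda_{k,1},\lambda_{k,2},\ldots$ such that, for all $m$,
$$
\lambda_k(s)=\lambda_k(0)+\sum_{r=1}^{m}\frac{\lambda_{k,r}}{(\log|s|^{-1})^r}
+O\Big(\frac1{(\log|s|^{-1})^{m+1}}\Big).
$$
\item[(2)] For $1\leq k\leq N-1$, one has $\lambda_k(0)=0$ and $\lambda_{k,1}=\pi n\mu_k>0$.
\item[(3)] If $n=1$, the series in {\rm(1)} converges for small $|s|$. Its sum differs from $\lambda_k(s)$ by $O(|s|^\delta)$, with $\delta>0$ independent of $k$.
\end{itemize}
\end{theorem}

Non-reduced fibers and singular total spaces are allowed, so this also settles what remained of \cite[Problem 9.1]{DY}. In the setting of \cite{DY}, the constants can be read off from $X_0$ itself.

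\begin{corollary}
\label{cor:reduced}
Suppose that $X$ is smooth and that $X_0=C_1+\cdots+C_N$ is reduced. Then
$$
\lambda_k(s)=\frac{\pi n\mu_k}{\log|s|^{-1}}+O\Big(\frac1{(\log|s|^{-1})^2}\Big)\qquad(1\leq k\leq N-1),
$$
where the $\mu_k$ are the positive eigenvalues of $\sum_{\alpha<\beta}(C_\alpha\cdot C_\beta\cdot[\omega_X]^{n-1})(a_\alpha-a_\beta)^2$ with respect to $\sum_\alpha a_\alpha^2\int_{C_\alpha}\omega_X^n$.
\end{corollary}

For $n=1$, the same intersection matrix occurs in Cao's asymptotics of the Archimedean height pairing \cite{CaoHeight}.

Dai-Yoshikawa proposed a different extension of their theorem to higher dimensions, in which functions are replaced by $(n,0)$-forms \cite[Conj.\,9.5]{DY}. For it we need the following hypothesis, which is in force only in Theorem~\ref{thm:forms} and Section~\ref{sect:forms}.

\medskip
\noindent{\bf Assumption }
$X$ is smooth, $n\geq2$, and the critical points of $f$ are isolated.
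\medskip

We then choose $Y\to X\times_ST$ to be an isomorphism away from the critical points. One component $D_0$ is a resolution of $X_0$, and $F$ contracts the others to points. On $\cH=H^0(D_0,\Omega^{n-1})$, define the Hermitian forms
$$
\|\beta\|^2=\sqrt{-1}^{\,(n-1)^2}\int_{D_0}\beta\wedge\bar\beta\wedge\omega,
\qquad
Q'(\beta)=\nu\min\sum_{i<j}\|\beta_i-\beta_j\|^2_{D_{ij}}.
$$
Here $\|\alpha\|_{D_{ij}}^2=\sqrt{-1}^{\,(n-1)^2}\int_{D_{ij}}\alpha\wedge\bar\alpha$, and the minimum is taken over the families $\beta_j\in H^0(D_j,\Omega^{n-1})$ with $\beta_0=\beta$. Let $\square_s^{p,0}$ be the operator $\bar\partial^*\bar\partial$ on the $(p,0)$-forms of $X_s$. For $s=0$ we take its Friedrichs extension on $X_0\setminus\Sing X_0$.

\begin{theorem}
\label{thm:forms}
Under the Assumption, let $\lambda_1^{n,0}(s)\leq\lambda_2^{n,0}(s)\leq\cdots$ be the positive eigenvalues of $\square_s^{n,0}$, and put $N'=\dim\cH-h^{n-1,0}(X_s)$, where $s\neq0$.
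\begin{itemize}
\item[(1)] Every $\lambda_k^{n,0}$ extends continuously to $s=0$.
\item[(2)] One has $\ker\square_0^{n-1,0}=\cH$, and $\lambda_k^{n,0}(s)\to0$ if and only if $k\leq N'$.
\item[(3)] The rank of $Q'$ is $N'$. If $\mu'_1\leq\cdots\leq\mu'_{N'}$ are its positive eigenvalues, then
$$
\lambda_k^{n,0}(s)=\frac{\pi\mu'_k+o(1)}{\log|s|^{-1}}\qquad(1\leq k\leq N').
$$
\end{itemize}
\end{theorem}

All four assertions of \cite[Conj.\,9.5]{DY} follow. The case $n=1$ of that conjecture is the case of functions.

We now outline the proofs, which do not use Theorem~\ref{thm:known}. The resolvent of the scalar Laplacian is a contraction of $L^1$. It is therefore enough to solve the resolvent equation up to an error of small total mass, and this condition is insensitive to the degeneracy of $\omega$ on $Y_0$. We solve the equation order by order on the components of $Y_0$, and we glue the solutions by the logarithms of the defining sections. The singularities of the data are smoothed at scales which are negative powers of $\log|t|^{-1}$. The main estimate says that each step then loses only a power of $\log\log|t|^{-1}$ in the supremum norm. We obtain polynomial approximations of the resolvent which depend on the scale, and a telescoping argument turns them into a single expansion. For curves the recursion is finite-dimensional and can be summed, in the spirit of the work of Ward-Henshaw-Keller \cite{WHK} on plane domains with small holes. Theorem~\ref{thm:forms} rests on a uniform Hardy inequality and on duality with logarithmic $n$-forms.

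Section~\ref{sect:transfer} transfers the resolvent to the central fiber. Section~\ref{sect:curves} contains an estimate on nearly singular curves, which is used in Section~\ref{sect:formal} to construct the approximate solutions. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof} and Theorem~\ref{thm:forms} in Section~\ref{sect:forms}. The last two sections contain examples and open problems.

\section{The resolvent and the central fiber}
\label{sect:transfer}

Functions are real-valued in Sections~\ref{sect:transfer}--\ref{sect:proof}. The letters $C,c,\delta$ denote positive constants which may change from line to line. Fix a K\"ahler form $\omega_Y\geq\omega$ on $Y$. Distances on $Y$ and $C^r$-norms refer to $\omega_Y$. The spaces $L^p(Y_t)$ and $L^p(M)$ refer to the measure $\omega^n$, and $\|\cdot\|_1$ is the total mass of a form of top degree. We put
$$
dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial,\qquad
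\epsilon=\frac1{\log|t|^{-2}}=\frac{\nu}{2\log|s|^{-1}},\qquad
\cL u=-dd^cu\wedge\omega^{n-1}+u\,\omega^n.
$$
On $Y_t$ we have $\cL u=(1+\Delta_t)u\cdot\omega^n$, where $\Delta_t=\square_s/2\pi n$. On $Y_0$, the form $\cL u$ is always computed pointwise off $\Sing Y_0$.

\subsection{Transfer of the resolvent}
Complex submanifolds of a Euclidean space are minimal. The Michael-Simon inequality \cite{MS} and a partition of unity on $X$ therefore give $p_0>2$ such that, uniformly in $t\neq0$,
\begin{equation}
\label{eq:Sobolev}
\|u\|_{L^{p_0}(Y_t)}\leq C(\|du\|_{L^2(Y_t)}+\|u\|_{L^2(Y_t)}),
\end{equation}
where $du$ is measured by $\omega$ (cf. \cite{Yoshikawa}).

Fix a small $\alpha>0$. Let $\Omega_t\subset Y_0$ be the set of points at distance $>|t|^\alpha$ from $\Sing Y_0$. In coordinates with $t=z_0\cdots z_k$, the fiber $Y_t$ near $\Omega_t\cap\{z_0=0\}$ is the graph $z_0=t/(z_1\cdots z_k)$. Fix tubular retractions onto the $D_j$. By inverting them on these graphs, we get an embedding $\Phi_t\colon\Omega_t\to Y_t$ at $C^3$-distance $O(|t|^{1/2})$ from the inclusion. Since $Y_t$ and $Y_0$ have the same volume,
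\begin{equation}
\label{eq:neck}
\int_{Y_t\setminus\Phi_t(\Omega_t)}\omega_Y^n=O(|t|^\delta).
\end{equation}

Let $M_\rho\subset M$ be the set of points at distance $>\rho$ from $\Sing Y_0$ at which $\omega^n>\rho\,\omega_Y^n$. Then $\int_{M\setminus M_\rho}\omega^n=O(\rho)$. On $M_{|t|^\alpha}$, the ratio $J=\Phi_t^*\omega^n/\omega^n$ is $1+O(|t|^\delta)$. Define a partial isometry $W_t\colon L^2(M)\to L^2(Y_t)$ by setting $W_t\phi=(J^{-1/2}\phi)\circ\Phi_t^{-1}$ on $\Phi_t(M_{|t|^\alpha})$ and $W_t\phi=0$ elsewhere. We shall study the compact self-adjoint operator
$$
R_t=W_t^*(1+\Delta_t)^{-1}W_t
$$
on the fixed space $L^2(M)$. By \eqref{eq:Sobolev}, it is uniformly bounded from $L^2$ to $L^{p_0}$.

\begin{lemma}
\label{lem:eigenvalues}
In decreasing order, the eigenvalues of $R_t$ are
$$
(1+\lambda_k(s)/2\pi n)^{-1}+O(|t|^\delta)\qquad(k\geq0).
$$
\end{lemma}

\begin{proof}
The operator $1-W_tW_t^*$ is multiplication by the characteristic function of a set of measure $O(|t|^\delta)$. By \eqref{eq:Sobolev} and H\"older's inequality, $(1-W_tW_t^*)(1+\Delta_t)^{-1}$ has norm $O(|t|^\delta)$. The assertion follows from the mini-max principle.
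\end{proof}

Let $\ell$ be a large parameter. A smooth object depending on $\ell$ is {\em moderate} if each of its $C^r$-norms is bounded by a power of $\ell$. It is {\em tame} if, in addition, its $C^0$-norm is bounded by a power of $\log\ell$. In all constructions below, the bounds for the result depend only on the bounds for the data. Note that $\epsilon\leq1/\ell$ means $|t|\leq e^{-\ell/2}$.

\begin{lemma}
\label{lem:smoothing}
For every $A>0$ there is an operator $\Pi$ on $L^2(M)$, with a moderate kernel of compact support in $M\times M$, such that $\|\Pi\|\leq C$ and $\|(1-\Pi)R_t\|=O(\ell^{-A})$ for $\epsilon\leq1/\ell$.
\end{lemma}

\begin{proof}
Take a cut-off function $\chi$ supported in $M_{2\rho}$ and equal to $1$ on $M_{3\rho}$, with $\|\chi\|_{C^r}=O(\rho^{-r})$. Let $\Pi$ be multiplication by $\chi$, followed by mollification at a scale $\tau\leq\rho^2$. The density $\omega^n/\omega_Y^n$ varies by a bounded factor on the $\tau$-balls meeting $M_{2\rho}$, so $\|\Pi\|\leq C$.

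Let $\|\phi\|_{L^2}\leq1$. The $L^{p_0}$-bound gives $\|(1-\chi)R_t\phi\|_{L^2}=O(\rho^\delta)$. Up to $O(|t|^\delta)$ in $L^2$, the function $\chi R_t\phi$ equals $\chi\cdot u\circ\Phi_t$, where $u=(1+\Delta_t)^{-1}W_t\phi$ has bounded energy. Since $\rho\,\omega_Y\leq\omega\leq\omega_Y$ on $M_\rho$, the $W^{1,2}$-norm of $\chi\cdot u\circ\Phi_t$ with respect to $\omega_Y$ is $O(\rho^{-C})$. Mollification changes this function by $O(\tau\rho^{-C})$ in $L^2$. Choose first $\rho$, and then $\tau$, to be sufficiently high powers of $1/\ell$.
\end{proof}

\subsection{Gluing}
Let $\varphi_j$ be the logarithm of the squared norm of the canonical section of ${\mathcal O}_Y(D_j)$, and let $\theta_j$ be the Chern form. Thus $dd^c\varphi_j=[D_j]-\theta_j$. We choose the metrics so that $\sum_j\varphi_j=\log|t|^2$. For $\Psi=(\psi_j)\in C^\infty(Y)^I$, define two functions on $Y_0\setminus\Sing Y_0$ by
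$$
E_0\Psi=\psi_j,\qquad E_1\Psi=\sum_{i\neq j}(\psi_j-\psi_i)\varphi_i\qquad\hbox{on }D_j.
$$

\begin{proposition}
\label{prop:gluing}
Let $\phi\in L^2(M)$ and $\Psi,\Psi'\in C^\infty(Y)^I$. Put $v=E_0\Psi+\epsilon E_1\Psi+E_0\Psi'$ and $H=\|\phi\|_{L^2}+\|\Psi\|_{C^3}+\|\Psi'\|_{C^3}$. Then
$$
\|R_t\phi-v\|_{L^1(M)}\leq C\big(\|\cL v-\phi\,\omega^n\|_1+\|\Psi'\|_{C^0}+|t|^\delta H\big),
$$
where the mass on the right is taken over all of $Y_0\setminus\Sing Y_0$.
\end{proposition}

\begin{proof}
Since $(1+\Delta_t)^{-1}$ is a contraction of $L^1(Y_t)$, every $u\in W^{2,2}(Y_t)$ satisfies
\begin{equation}
\label{eq:contraction}
\|R_t\phi-W_t^*u\|_{L^1(M)}\leq C\|\cL u-(W_t\phi)\,\omega^n\|_1.
\end{equation}
On $Y_t$, put $g=\log\sum_ie^{-\varphi_i}$ and
$$
w_j=-\epsilon\varphi_j,\qquad w'_j=e^{-\varphi_j-g},\qquad u=\sum_j(w_j\psi_j+w'_j\psi'_j).
$$
The functions $w_j$, $w_j'$ are uniformly bounded, and $\sum w_j=\sum w_j'=1$. For each $j$ we have $\sum_iw_i\psi_i=\psi_j+\epsilon\sum_{i\neq j}(\psi_j-\psi_i)\varphi_i$. On $\Phi_t(\Omega_t\cap D_j)$ we have $w'_i=\delta_{ij}+O(|t|^\delta)$ in $C^2$. Hence $\Phi_t^*u-v$ and $\Phi_t^*\cL u-\cL v$ are $O(|t|^\delta H)$ on $\Omega_t$.

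It remains to bound $\cL u$ on the rest of $Y_t$. We have $dd^cw_j=\epsilon\theta_j$. By Stokes' formula, $w_j$ has bounded energy with respect to $\omega_Y$. Next, put
$$
\Theta=\sum_iw_i'\,d(\varphi_i+g)\wedge d^c(\varphi_i+g)\geq0.
$$
Differentiation gives
$$
dd^cg=\Theta+\sum_iw_i'\theta_i,\qquad dw_j'\wedge d^cw_j'\leq\Theta,\qquad\pm dd^cw_j'\leq\Theta+C\omega_Y.
$$
The first identity shows that $\int_{Y_t}\Theta\wedge\omega_Y^{n-1}=O(1)$. By \eqref{eq:neck} and the Cauchy-Schwarz inequality, the mass of $\cL u$ outside $\Phi_t(\Omega_t)$ is thus at most $C\|\Psi'\|_{C^0}+C|t|^\delta H$. Finally, $\Phi_t^*((W_t\phi)\omega^n)-\phi\,\omega^n$ and $(W_t^*u-v)\omega^n$ have mass $O(|t|^\delta H)$. The proposition now follows from \eqref{eq:contraction}.
\end{proof}

\section{An estimate for potentials on curves}
\label{sect:curves}

Some components of $Y_0$ are fibered in curves by $F$, and these curves may themselves degenerate. The next lemma controls the Poisson equation on them. Its proof uses a point selection argument familiar from the theory of minimal surfaces (cf. \cite{CS}).

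\begin{lemma}
\label{lem:osc}
Fix $B>0$. Let $\Sigma\subset Y_0$ be a smooth connected compact complex curve. Suppose that its genus and its $\omega_Y$-area are at most $B$, and that its second fundamental form in $(Y,\omega_Y)$ satisfies $|\II|\leq\ell^B$. If $\xi\in C^\infty(\Sigma)$ satisfies $\int_\Sigma|dd^c\xi|\leq1$ and $|dd^c\xi|\leq\ell^B\omega_Y$, then $\osc_\Sigma\xi\leq C(\log\ell)^2$.
\end{lemma}

\begin{proof}
The Gauss equation and the Gauss-Bonnet formula give $\int_\Sigma|\II|^2\leq C$. Let $d$ be the intrinsic distance, with balls ${\mathbb B}(x,r)$, and put
$$
r(x)=\min_{y\in\Sigma}\big\{d(x,y)+(1+|\II(y)|)^{-1}\big\}.
$$
This function is $1$-Lipschitz, $(1+\ell^B)^{-1}\leq r\leq1$, and $|\II|\leq1/r$. Hence, near $x$, the curve is a holomorphic graph of bounded slope over a disc of radius comparable to $r(x)$. Rescale this disc to the unit disc. The concentric disc of radius $1/2$ contains a ball ${\mathbb B}(x,cr(x))$, on which $|\nabla\II|\leq Cr(x)^{-2}$ by Cauchy's estimates.

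We claim that $O(\log\ell)$ such balls cover $\Sigma$. Suppose that $r(x)\leq1/2$, and let $y$ attain the minimum. Then $r(y)=(1+|\II(y)|)^{-1}=r(x)-d(x,y)$. So $|\II(y)|\geq1/(2r(y))$ and ${\mathbb B}(y,r(y))\subset{\mathbb B}(x,r(x))$. The bound for $\nabla\II$ near $y$ shows that $\int_{{\mathbb B}(x,r(x))}|\II|^2$ is bounded below by a positive constant.

For $\rho\leq1/4$, a maximal $4\rho$-separated subset of $\{\rho\leq r<2\rho\}$ therefore has bounded cardinality. Balls of radius $5\rho$ have area $O(\rho^2)$ by the monotonicity formula. By comparison of areas, boundedly many balls ${\mathbb B}(x,cr(x))$ cover $\{\rho\leq r<2\rho\}$. The same holds for $\{r\geq1/2\}$ by the bound on the total area. Summation over dyadic $\rho$ proves the claim.

On each of the unit discs, write $\xi$ as the Green potential of $dd^c\xi$ plus a harmonic function. The potential is $O(\log\ell)$ by the two hypotheses on $dd^c\xi$. The energy of the harmonic function is at most $e=\int_\Sigma d\xi\wedge d^c\xi$. So $\xi$ has oscillation $O(\log\ell+e^{1/2})$ on each ball of the covering. Since $\Sigma$ is connected,
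$$
\osc\xi\leq C\log\ell\,(\log\ell+e^{1/2}).
$$
On the other hand, $e=-\int_\Sigma\xi\,dd^c\xi\leq\osc\xi$. The two inequalities give the lemma.
\end{proof}

\section{Approximate solutions on the central fiber}
\label{sect:formal}

In this section $A>0$ is fixed. A form of top degree is {\em negligible} if its mass is $O(\ell^{-A})$. Functions on $D_j$ are extended to $Y$ by the tubular retraction and a fixed cut-off. This preserves tameness.

\subsection{Big components}

\begin{lemma}
\label{lem:big}
Let $D$ be a big component and let $\sigma$ be a moderate real form of top degree on $D$. Suppose that $|\sigma|\leq(C_0\omega_Y+dd^cg)\wedge\omega^{n-1}$, where $C_0$ is a constant, $g\in C^\infty(D)$, $C_0\omega_Y+dd^cg\geq0$ and $\sup|g|=O(\log\ell)$. Then there is a tame function $\xi$ on $D$ such that $\cL\xi-\sigma$ is negligible.
\end{lemma}

\begin{proof}
Locally on $D$, the density $\omega^n/\omega_Y^n$ is comparable to a nonzero sum of squared moduli of holomorphic functions. The set where it is at most $\rho$ thus has $\omega_Y$-volume $O(\rho^\delta)$. After multiplying $\sigma$ by a moderate cut-off function of this density, which is a negligible change, we may assume that $|\sigma|\leq\ell^B\omega^n$ for some $B$.

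For $0<\eta\leq1$, let $\cL_\eta$ be the operator $\cL$ with $\omega$ replaced by the K\"ahler form $\omega_\eta=\omega+\eta\omega_Y$. Solve $\cL_\eta\xi=\sigma$. By the maximum principle $|\xi|\leq\ell^B$, and hence $|{\rm tr}_{\omega_\eta}dd^c\xi|\leq C\ell^B$. On a compact K\"ahler manifold, $dd^c\xi$ and its trace have the same $L^2$-norm. Therefore $\|dd^c\xi\|_{L^2(\omega_\eta)}\leq C\ell^B$.

Put $h={\rm tr}_{\omega_\eta}(\eta\omega_Y)\in[0,n]$. Then $|\omega_\eta^k-\omega^k|_{\omega_\eta}\leq Ch$ for $k\leq n$, and $\int h^2\omega_\eta^n\leq n\int h\,\omega_\eta^n=O(\eta)$. By the Cauchy-Schwarz inequality,
$$
\|\cL\xi-\sigma\|_1=\|(\cL-\cL_\eta)\xi\|_1\leq C\eta^{1/2}\ell^B.
$$
Take $\eta=\ell^{-2A-2B}$. The coefficients of $\cL_\eta$ are uniformly smooth, and its ellipticity is at least a power of $\eta$. The Schauder estimates, applied after rescaling by powers of $\eta$, show that $\xi$ is moderate.

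To bound $\xi$ we use a singular barrier, as in Tsuji \cite{Tsuji}. A nef class of positive volume on a compact K\"ahler manifold contains a K\"ahler current \cite[Th.\,2.12]{DP}. So there are a constant $C_1$ and a quasi-plurisubharmonic function $\zeta\leq0$ on $D$ with $C_1\omega+dd^c\zeta\geq C_0\omega_Y$. For $b=\sup g-g-\zeta+C_1$ we have, in the sense of distributions,
$$
\cL_\eta b\geq(C_0\omega_Y+dd^cg)\wedge\omega_\eta^{n-1}+(b-C_1)\omega_\eta^n\geq|\sigma|.
$$
Since $\cL_\eta^{-1}$ preserves positivity, $|\xi|\leq b$ almost everywhere. Choose $B'$ with $|d\xi|\leq\ell^{B'}$. As $e^{-c\zeta}$ is integrable for small $c>0$, every ball of radius $\ell^{-B'}$ contains a set of positive measure on which $b=O(\log\ell)$. Hence $\sup|\xi|=O(\log\ell)$.
\end{proof}

\subsection{Thin components}
Call $D_j$ {\em thin} if $\dim F(D_j)=n-1$. On a component which is neither big nor thin, $\omega^{n-1}$ vanishes, and so does $\cL$.

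Let $Z$ be the union of the images of the thin components. Choose a compact analytic set $Z'\subset X_0$ of dimension at most $n-2$ which contains
\begin{itemize}
\item the singular locus of $Z$;
\item the image of every stratum of $Y_0$ whose image has dimension at most $n-2$;
\item the critical values of the maps to $Z$ from the other strata contained in thin components.
\end{itemize}
Over $Z\setminus Z'$, a thin component $D_j$ is a smooth proper family of curves, and each $D_{ij}$ is a finite unramified covering. We call the connected components of the fibers {\em vertical curves}. Their genera and areas take finitely many values. On $D_j$, the form $\omega^{n-1}$ is the pull-back of a volume form of $Z$. Hence $\cL\xi=-dd^c\xi\wedge\omega^{n-1}$ involves only the restrictions of $\xi$ to the vertical curves.

The Jacobian minors which express these smoothness properties are holomorphic in local coordinates. By {\L}ojasiewicz's inequality, their size is at least a power of the distance to $Z'$. The implicit function theorem therefore gives the following over the points at distance at least $\ell^{-B}$ from $Z'$, for any fixed $B$. The vertical curves have moderate second fundamental forms. Moreover, over balls in $Z$ whose radius is a suitable power of $1/\ell$, the sheets of $D_{ij}$ are moderate and $D_j$ has moderate smooth trivializations.

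The $\rho$-neighborhood of $Z'$ in $Z$ has volume $O(\rho^\delta)$. Fix a power $\rho_0$ of $1/\ell$ for which the $2\rho_0$-neighborhood has volume $O(\ell^{-A-1})$. We say that $\Psi=(\psi_j)$ is {\em balanced} if
\begin{equation}
\label{eq:balanced}
\sum_{i\neq j}\ \sum_{p\in\Sigma\cap D_i}(\psi_j(p)-\psi_i(p))=0
\end{equation}
for every thin $D_j$ and every vertical curve $\Sigma\subset D_j$ lying over a point at distance at least $\rho_0$ from $Z'$.

\begin{lemma}
\label{lem:balance}
For every tame $\Psi$ there is a tame balanced $\widetilde\Psi$ with $\cL E_0\widetilde\Psi=\cL E_0\Psi$.
\end{lemma}

\begin{proof}
Let $z\in Z\setminus Z'$. On each vertical curve $\Sigma\subset D_j$ over $z$, add a constant $k_\Sigma$ to $\psi_j$. Choose these constants to minimize the sum of the squares of the resulting differences $\psi_j(p)-\psi_i(p)$, where $p$ runs over the double points of $Y_0$ on the vertical curves over $z$. Among the minimizers, take the one of least norm. The Euler-Lagrange equations are \eqref{eq:balanced}.

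The $k_\Sigma$ are linear combinations of the original differences. The coefficients depend only on the incidence graph of the curves over $z$. This graph is locally constant in $z$ and has finitely many types. So the $k_\Sigma$ define smooth functions $k_j=O(\|\Psi\|_{C^0})$ on $D_j\setminus F^{-1}(Z')$, which are moderate over the points at distance at least $\rho_0/2$ from $Z'$.

Let $\chi$ be a moderate cut-off on $Z$ which vanishes within distance $\rho_0/2$ of $Z'$ and equals $1$ at distance at least $\rho_0$. For each thin $j$, add to $\psi_j$ the extension of $(\chi\circ F)k_j$. This function is constant on the vertical curves of $D_j$, so $\cL$ annihilates it on $D_j$.
\end{proof}

\subsection{The recursion}

\begin{lemma}
\label{lem:step}
For every tame balanced $\Psi$ there is a tame $\Psi^+$ such that the form $\cL(E_0\Psi^++E_1\Psi)$ is negligible.
\end{lemma}

\begin{proof}
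We work on one component $D_j$. Let $\rho$ be a high power of $1/\ell$. For $i\neq j$, put
$$
q_i=\psi_j-\psi_i,\quad g_i=\log(e^{\varphi_i}+\rho),\quad h_i=g_i-\varphi_i,\quad
\kappa_i=\frac{\rho\,e^{\varphi_i}}{(e^{\varphi_i}+\rho)^2}\,d\varphi_i\wedge d^c\varphi_i.
$$
The function $g_i$ is moderate and $O(\log\ell)$. The form $\kappa_i$ is smooth and moderate, and $\|h_i\|_{W^{1,1}(D_j,\omega_Y)}=O(\rho^{1/2})$. As currents on $D_j$,
\begin{equation}
\label{eq:kappa}
dd^ch_i=\kappa_i-[D_{ij}]+(1-e^{-h_i})\theta_i,\qquad0\leq\kappa_i\leq C\omega_Y+dd^cg_i.
\end{equation}
Note also that $0\leq1-e^{-h_i}\leq h_i$.

We look for $\psi_j^+$ in the form $\xi-\sum q_ig_i$. Then $E_0\Psi^++E_1\Psi=\xi-\sum q_ih_i$. By \eqref{eq:kappa}, applying $\cL$ to this function gives $\cL\xi-\sigma$, where
$$
\sigma=-\sum_iq_i\kappa_i\wedge\omega^{n-1},
$$
up to a form of mass $O(\rho^{1/2}\|\Psi\|_{C^2})$. Choose $\rho$ so that $\rho^{1/2}\|\Psi\|_{C^2}\leq\ell^{-A}$. It remains to find a tame $\xi$ for which $\cL\xi-\sigma$ is negligible.

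If $D_j$ is big, divide $\sigma$ by a power of $\log\ell$ which bounds the $q_i$, and apply Lemma~\ref{lem:big} with $g=\sum g_i$. If $D_j$ is neither big nor thin, take $\xi=0$.

Suppose that $D_j$ is thin. By \eqref{eq:kappa}, $\int_\Sigma\kappa_i\leq C$ for every vertical curve $\Sigma$. Hence the part of $\sigma$ over the $2\rho_0$-neighborhood of $Z'$ is negligible. On each curve $\Sigma$ over a point at distance at least $\rho_0$ from $Z'$, solve
\begin{equation}
\label{eq:vertical}
dd^c\xi_0=\sum_iq_i\kappa_i-e(\Sigma)\,\omega_Y,\qquad\int_\Sigma\xi_0\,\omega_Y=0,
\end{equation}
where the constant $e(\Sigma)$ is chosen so that the right-hand side has integral zero. By \eqref{eq:kappa} and \eqref{eq:balanced},
$$
e(\Sigma)\int_\Sigma\omega_Y=\sum_i\int_\Sigma\big(h_i\,dd^cq_i-q_i(1-e^{-h_i})\theta_i\big).
$$
Thus $|e(\Sigma)|\leq C\|\Psi\|_{C^2}\sum_i\int_\Sigma h_i\omega_Y$. By Fubini's theorem, $e\,\omega_Y\wedge\omega^{n-1}$ is negligible.

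The right-hand side of \eqref{eq:vertical} is moderate and has mass $O(\|\Psi\|_{C^0})$ on $\Sigma$. Lemma~\ref{lem:osc} bounds $\xi_0$ by a power of $\log\ell$. Now differentiate \eqref{eq:vertical} in the moderate trivializations. Inductively, each derivative of $\xi_0$ in the base directions has moderate mean and solves a Poisson equation on $\Sigma$ with moderate data. So $\xi_0$ is moderate, by Lemma~\ref{lem:osc} and the Schauder estimates.

Finally, take $\xi=(\chi\circ F)\xi_0$, where $\chi$ is a moderate cut-off vanishing within distance $\rho_0$ of $Z'$ and equal to $1$ at distance at least $2\rho_0$. Then $\cL\xi=(\chi\circ F)(\sigma+e\,\omega_Y\wedge\omega^{n-1})$, which differs negligibly from $\sigma$.
\end{proof}

\begin{proposition}
\label{prop:polynomial}
Let $\phi$ be a function on $M$ with $|\phi|\leq1$ which extends to a moderate function on each big component. Let $m>A$ be an integer. Then there is a polynomial $v$ of degree at most $m$, with coefficients in $L^1(M)$ depending on $\ell$ and $\phi$, such that $\|R_t\phi-v(\epsilon)\|_{L^1(M)}=O(\ell^{-A})$ for $\epsilon\leq1/\ell$.
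\end{proposition}

\begin{proof}
Lemma~\ref{lem:big} with $g=0$, followed by Lemma~\ref{lem:balance}, gives a tame balanced $\Psi^0$ such that $\cL E_0\Psi^0-\phi\,\omega^n$ is negligible. Lemmas~\ref{lem:step} and \ref{lem:balance} then give tame balanced $\Psi^1,\ldots,\Psi^m$ such that each $\cL(E_0\Psi^k+E_1\Psi^{k-1})$ is negligible. Put
\begin{equation}
\label{eq:v}
v(\epsilon)=E_0\Psi^0+\sum_{k=1}^m\epsilon^k(E_0\Psi^k+E_1\Psi^{k-1}).
\end{equation}
Apply Proposition~\ref{prop:gluing} with $\Psi=\sum_{k<m}\epsilon^k\Psi^k$ and $\Psi'=\epsilon^m\Psi^m$. The three error terms are $O(\ell^{-A})$, $O(\ell^{-m}(\log\ell)^C)$ and $O(e^{-\delta\ell}\ell^C)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

\subsection{Existence of the expansion}

\begin{theorem}
\label{thm:resolvent}
There are compact self-adjoint operators $G_0,G_1,\ldots$ on $L^2(M)$ such that $\|R_t-\sum_{k\leq m}\epsilon^kG_k\|=O(\epsilon^{m+1})$ for every $m$. Moreover, $G_0=(1+\Delta_0)^{-1}$, where $\Delta_0$ is the Friedrichs extension of $\bar\partial^*\bar\partial/2\pi n$ on $M$.
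\end{theorem}

\begin{proof}
Fix a non-integer $A>0$, and take $\Pi$ from Lemma~\ref{lem:smoothing}. Then $\|R_t-\Pi R_t\Pi^*\|=O(\ell^{-A})$ for $\epsilon\leq1/\ell$. Choose $B$ with $\|\Pi\|_{L^1\to L^2}\leq\ell^B$. For $\|\phi\|_{L^2}\leq1$, the functions $\ell^{-B}\Pi^*\phi$ are bounded by $1$ and are moderate, uniformly in $\phi$. Apply Proposition~\ref{prop:polynomial} to them, with $A+2B$ in place of $A$. It follows that $R_t\phi$ is within $O(\ell^{-A})$, in $L^2$, of a polynomial in $\epsilon$ of degree at most $m$. Here $m$ and the implied constant are independent of $\phi$ and $\ell$.

Let $P_\ell$ be the operator-valued polynomial of degree at most $m$ which interpolates $R_t$ at the $m+1$ positive values of $t$ with $\epsilon=k/((m+1)\ell)$, $1\leq k\leq m+1$. Interpolation reproduces polynomials, and its norm on $[0,1/\ell]$ depends only on $m$. Hence
$$
\|R_t-P_\ell(\epsilon)\|=O(\ell^{-A})\qquad(\epsilon\leq1/\ell).
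$$
In particular $P_{2\ell}-P_\ell=O(\ell^{-A})$ on $[0,1/2\ell]$, so the coefficient of $\epsilon^k$ in this difference is $O(\ell^{k-A})$.

Let $\ell$ run through the powers of $2$. For $k<A$, the $k$-th coefficient of $P_\ell$ converges to an operator $G_k$, with error $O(\ell^{k-A})$. For $k>A$, it is $O(\ell^{k-A})$. Choosing $\ell$ with $1/2\ell<\epsilon\leq1/\ell$, we get $R_t=\sum_{k<A}\epsilon^kG_k+O(\epsilon^A)$. The $G_k$ are compact and self-adjoint. They do not depend on $A$, by the uniqueness of asymptotic expansions.

For bounded $\phi$, the functions $(1+\Delta_t)^{-1}W_t\phi$ are uniformly bounded and have bounded energy. So $u=G_0\phi$ is a bounded solution of $\cL u=\phi\,\omega^n$ on $M$ with finite energy. The complement of $M$ in a big component is a proper analytic subset. It has capacity zero for $\omega_Y$, and hence for $\omega\leq\omega_Y$. Thus $u$ lies in the form domain of $\Delta_0$, and $u=(1+\Delta_0)^{-1}\phi$.
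\end{proof}

We recall Rellich's theorem \cite[Ch.\,VII, \S3]{Kato}. For a self-adjoint family depending analytically on $\epsilon$, the eigenvalues issuing from an isolated eigenvalue of finite multiplicity form analytic branches. Their derivatives at $0$ are the eigenvalues of the derivative of the family, compressed to the eigenspace. The order of the branches is constant for small $\epsilon>0$.

Apply this to $\sum_{k\leq m}\epsilon^kG_k$. Theorem~\ref{thm:resolvent}, the mini-max principle and Lemma~\ref{lem:eigenvalues} then give Theorem~\ref{thm:main} (1).

\subsection{The leading coefficients}
The space $\ker(G_0-1)$ consists of the locally constant functions $a\in{\mathbf R}^N$ on $M$, with squared norm $\sum V_ja_j^2$. Extend $a$ to a minimizer $(a_j)_{j\in I}$ in \eqref{eq:Q}. Then $\sum_ic_{ij}(a_j-a_i)=0$ whenever $j$ is not big.

If $D_j$ is thin, its vertical curves form a connected family. So the number $d_{ji}=\#(\Sigma\cap D_i)$ does not depend on $\Sigma\subset D_j$, and $c_{ij}$ is $d_{ji}$ times the volume of the parameter space of the family. Hence the constants $(a_j)$ are balanced. They can serve as $\Psi^0$ in \eqref{eq:v} for $\phi=a$.

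Take $A=2$ and $\ell=1/\epsilon$. The $\Psi^k$ are tame, so $R_ta=a+\epsilon v_1+o(\epsilon)$ in $L^1(M)$, where $v_1=\psi_j^1+\sum_{i\neq j}(a_j-a_i)\varphi_i$ on $D_j$. Integrate the negligible form $\cL v_1$ over $D_j$. Since $\int_{D_j}\theta_i\wedge\omega^{n-1}=c_{ij}$, we get
$$
\int_{D_j}v_1\,\omega^n=-\sum_{i\neq j}c_{ij}(a_j-a_i)+o(1).
$$
Therefore $(G_1a,a)=-Q(a)/\nu$. By Rellich's theorem, for $k\leq N-1$,
$$
\lambda_k(s)=\frac{2\pi n\mu_k}{\nu}\,\epsilon+O(\epsilon^2)=\frac{\pi n\mu_k}{\log|s|^{-1}}+O(\epsilon^2).
$$

It remains to prove that $\mu_1>0$. Otherwise $I=I'\sqcup I''$, where both parts contain big indices and $c_{ij}=0$ for all $i\in I'$, $j\in I''$. Let $D',D''$ be the corresponding divisors. Let $X'$ be the normalization of $X\times_ST$. The map $F'\colon Y\to X'$ has connected fibers, so
$$
F'(D')\cap F'(D'')=F'(D'\cap D'').
$$
This set has dimension at most $n-2$, because the $c_{ij}$ vanish. Thus the components of the connected hypersurface $X'_0$ fall into two nonempty groups whose unions meet in dimension at most $n-2$. But the germs of $X'$ are irreducible. By Grothendieck's connectedness theorem \cite[Exp.\,XIII, Th.\,2.1]{SGA2}, the zero set of one function on an irreducible germ of dimension $n+1$ admits no such decomposition. This contradiction proves Theorem~\ref{thm:main} (2).

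\subsection{Convergence for Riemann surfaces}
Let $n=1$. At each node $p\in D_i\cap D_j$, take coordinates with $t=xy$, where $x$ is a coordinate on $D_j$ and $y$ is one on $D_i$. We choose the retractions defining $\Phi_t$ to be the coordinate projections near the nodes.

If $D_j$ is big, define $g_{j,p}$ by the equation of currents $-dd^cg_{j,p}+g_{j,p}\,\omega=\delta_p$. For $\phi\in L^2(M)$, let $v_j^\phi\in W^{2,2}(D_j)$ solve $\cL v_j^\phi=\phi\,\omega$. If $D_j$ is not big, then $\omega|_{D_j}=0$. In this case we put $v_j^\phi=0$ and fix a solution of $-dd^cg_{j,p}=\delta_p-\omega_Y/\int_{D_j}\omega_Y$.

Let ${\mathcal F}$ be the Euclidean space of the families $q=(q_{j,p})$ with $q_{j,p}=-q_{i,p}$ at every node. Let ${\mathcal F}_0$ be the subspace on which $\sum_pq_{j,p}=0$ for all $j$ which are not big. Given $q\in{\mathcal F}_0$ and constants $k=(k_j)$ vanishing at the big indices, put
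$$
v_j=v_j^\phi+k_j-\sum_pq_{j,p}\,g_{j,p}.
$$
Then $\cL v_j=\phi\,\omega$ off the nodes. Near $p$ we have
$$
v_j=q_{j,p}\log|x|^2+b_{j,p}+r_{j,p}(x),\qquad r_{j,p}\in W^{2,2},\quad r_{j,p}(0)=0.
$$
The vector $(b_{j,p}-b_{i,p})\in{\mathcal F}$ has the form $J_0\phi+J_1q+J_2k$ for bounded linear maps $J_0,J_1,J_2$. The range of $J_2$ is ${\mathcal F}_0^\perp$. Let $P$ be the orthogonal projection onto ${\mathcal F}_0$, and take
$$
q=\epsilon(1-\epsilon PJ_1)^{-1}PJ_0\phi.
$$
Choose $k$ of least norm with $J_2k=-(1-P)(J_0\phi+J_1q)$. Then
\begin{equation}
\label{eq:matching}
q_{j,p}=\epsilon(b_{j,p}-b_{i,p}).
\end{equation}
The operator $G(\epsilon)\colon\phi\mapsto v|_M$ is a rational function of $\epsilon$, regular at $0$. It is bounded from $L^2$ to $L^{p_0}$.

By \eqref{eq:matching}, the functions $q_{j,p}\log|x|^2+b_{j,p}$ and $q_{i,p}\log|y|^2+b_{i,p}$ coincide on the annulus $xy=t$. Call this harmonic function $H_p$. Let $\chi$ be a cut-off at scale $|t|^\alpha$, supported in $\Omega_t$ and equal to $1$ at distance at least $2|t|^\alpha$ from the nodes. Define $u$ on $Y_t$ by
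$$
u=H_p+\chi(x)r_{j,p}(x)+\chi(y)r_{i,p}(y)
$$
on the annuli, and by $u=v\circ\Phi_t^{-1}$ elsewhere.

Let $\|\phi\|_{L^2}\leq1$. Then $H_p$ is bounded, because $q=O(\epsilon)$. By the Sobolev embedding, $dr_{j,p}$ is bounded in $L^4$ and $r_{j,p}=O(|x|^{1/2})$. So the terms of $dd^cu$ containing a derivative of $\chi$ have mass $O(|t|^{\alpha/2})$. Together with \eqref{eq:neck}, this gives $\|\cL u-(W_t\phi)\omega\|_1=O(|t|^\delta)$.

By \eqref{eq:contraction}, $R_t\phi-G(\epsilon)\phi$ is $O(|t|^\delta)$ in $L^1$. It is also bounded in $L^{p_0}$. H\"older's inequality yields $\|R_t-G(\epsilon)\|=O(|t|^\delta)$ on $L^2(M)$. Hence $\sum\epsilon^kG_k$ is the Taylor series of $G(\epsilon)$, and $G(\epsilon)$ is self-adjoint for small real $\epsilon$. Rellich's theorem and Lemma~\ref{lem:eigenvalues} give Theorem~\ref{thm:main} (3). \qed

\subsection{Proof of Corollary~\ref{cor:reduced}}
The big components are the strict transforms of the $C_\alpha$. Put $C_a=\sum a_\alpha C_\alpha$ and write $F^*C_a=\nu\sum_{j\in I}a_jD_j$. This extends $a$ to all of $I$. By the projection formula,
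$$
\nu\sum_{i\neq j}c_{ij}(a_j-a_i)=-F^*C_a\cdot D_j\cdot[\omega]^{n-1}=-C_a\cdot F_*D_j\cdot[\omega_X]^{n-1}.
$$
This vanishes unless $j$ is big, so the extension is a minimizer in \eqref{eq:Q}. Multiplying by $a_j$ and summing, we get $Q(a)=-C_a^2\cdot[\omega_X]^{n-1}$. Since $\sum C_\alpha$ is a principal divisor, this is the quadratic form in the statement. \qed

\section{Proof of Theorem~\ref{thm:forms}}
\label{sect:forms}

In this section the Assumption holds. The $L^2$-norms of forms are the usual ones, with volume form $\omega^n/n!$. In particular, $\|\gamma\|^2=\sqrt{-1}^{\,n^2}\int\gamma\wedge\bar\gamma$ for an $(n,0)$-form $\gamma$.

\subsection{A uniform Hardy inequality}
Near each critical point of $f$, let $r=\|z\|$ in coordinates centered at that point. Let $\varrho$ be a continuous function on $X$ which is positive off the critical points and equals $r|\log r|$ near them. The next argument is of Donnelly-Fefferman type \cite{DF}. Weighted estimates of this kind on a fixed variety appear in Pardon-Stern \cite{PS}.

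\begin{lemma}
\label{lem:Hardy}
Let $p\leq n-1$. For all $s\in S$ and all smooth $(p,0)$-forms $\beta$ with compact support in $X_s\setminus\Sing X_s$,
$$
\|\partial\beta\|\leq\|\bar\partial\beta\|,\qquad\|\beta/\varrho\|\leq C(\|\bar\partial\beta\|+\|\beta\|).
$$
\end{lemma}

\begin{proof}
The K\"ahler identities give $\|\partial\beta\|^2+\|\partial^*\beta\|^2=\|\bar\partial\beta\|^2$, which implies the first inequality. For the second, a fixed cut-off reduces us to forms supported near a critical point. There $\psi=-\log(-\log r^2)$ satisfies $|d\psi|\leq C/\varrho$ and $dd^c\psi\geq c\,\omega/\varrho^2$. The form $\Theta_\beta=\sqrt{-1}^{\,p^2}\beta\wedge\bar\beta\wedge\omega^{n-p-1}$ is positive, so
\begin{equation}
\label{eq:pointwise}
\varrho^{-2}|\beta|^2\omega^n\leq C\,dd^c\psi\wedge\Theta_\beta.
\end{equation}
Integrate this and use Stokes' formula. Since $|d\Theta_\beta|\leq C|\beta|\,|d\beta|$, we get $\|\beta/\varrho\|^2\leq C\|\beta/\varrho\|\,\|d\beta\|$. The first inequality bounds $\|d\beta\|$ by $\sqrt2\,\|\bar\partial\beta\|$.
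\end{proof}

We compare forms on $X_s=Y_t$ and on $X_0$ by means of $\Phi_t$ and the projection onto type $(p,0)$. Convergence of forms will mean $L^2$-convergence on compact subsets of $X_0\setminus\Sing X_0$, together with convergence of the $L^2$-norms.

\begin{proposition}
\label{prop:convergence}
For $p\leq n-1$, the operator $\square_0^{p,0}$ has discrete spectrum. The eigenvalues and the corresponding spectral subspaces of $\square_s^{p,0}$ converge to those of $\square_0^{p,0}$. Moreover, $\ker\square_0^{n-1,0}=\cH$.
\end{proposition}

\begin{proof}
Suppose that $\beta$ is a $(p,0)$-form on $X_0\setminus\Sing X_0$ with $\beta/\varrho\in L^2$ and $\bar\partial\beta\in L^2$. Then $\beta$ lies in the form domain of $\square_0^{p,0}$. Indeed, take a smooth $\chi$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The cut-offs $\chi(\psi+m)$ have differentials $O(1/\varrho)$, and the supports of these differentials shrink to $\Sing X_0$ as $m\to\infty$.

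Now let $\beta_s$ be a sequence with $s\to0$ and $\|\beta_s\|+\|\bar\partial\beta_s\|$ bounded. By interior elliptic estimates and Rellich's lemma, a subsequence converges on compact sets to a form $\beta$. By Lemma~\ref{lem:Hardy}, no $L^2$-mass is lost at the critical points, and $\beta/\varrho\in L^2$. So $\beta$ lies in the form domain, and $\|\bar\partial\beta\|\leq\liminf\|\bar\partial\beta_s\|$. The same compactness argument on $X_0$ shows that the spectrum is discrete. Conversely, a smooth form with compact support in $X_0\setminus\Sing X_0$ can be transferred to $X_s$ with convergence of its norm and energy. The mini-max principle gives the convergence of the eigenvalues. Limits of orthonormal eigenforms are orthonormal eigenforms, so the spectral subspaces converge as well.

Let $\beta\in\ker\square_0^{n-1,0}$. By Lemma~\ref{lem:Hardy}, $\beta$ is holomorphic and closed. For a local holomorphic $1$-form $\gamma$ on $X$, the $n$-form $\beta\wedge\gamma$ is square integrable, so it extends holomorphically to $D_0$. By Kebekus-Schnell \cite[Th.\,1.1]{KS}, a holomorphic $(n-1)$-form $\beta$ on the regular locus extends to a resolution provided that $d\beta$ and all such products $\beta\wedge\gamma$ extend. Hence $\beta\in\cH$.

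Conversely, let $\beta\in\cH$. Then $\Theta_\beta$ is smooth on $D_0$, and $\psi\circ F$ is plurisubharmonic near the exceptional set. So the right-hand side of \eqref{eq:pointwise} is integrable there. Thus $\beta$ lies in the form domain, and hence in the kernel.
\end{proof}

For $s\neq0$, let $\Lambda_p(s)$ be the counting measure of the positive eigenvalues of $\partial^*\partial$ on $(p,0)$-forms, with $\Lambda_{-1}=\Lambda_n=0$. Since $\square_s^{p,0}=\partial^*\partial+\partial\partial^*$, the counting measure of the spectrum of $\square_s^{p,0}$ is
$$
h^{p,0}(X_s)\,\delta_0+\Lambda_p(s)+\Lambda_{p-1}(s).
$$
The Hodge numbers are constant. By Proposition~\ref{prop:convergence} and induction on $p$, the measure $\Lambda_{n-1}(s)$ converges vaguely on $[0,\infty)$ as $s\to0$. It is the counting measure of the $\lambda_k^{n,0}(s)$. Each $\lambda_k^{n,0}(s)$ stays bounded, as test forms supported in a fixed ball away from the critical points show. So it has a limit, which proves Theorem~\ref{thm:forms} (1).

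\subsection{Logarithmic forms}
A section $\gamma$ of $K_{Y/T}$ restricts on $D_j$ to an $n$-form with logarithmic poles. It therefore has a residue ${\rm Res}_{ij}\gamma$ on $D_{ij}$, defined up to sign. By a triple point we mean a point which lies on at least three components of $Y_0$.

\begin{lemma}
\label{lem:norm}
If a smooth section $\gamma$ of $K_{Y/T}$ vanishes at the triple points, then
$$
\lim_{t\to0}\epsilon\|\gamma\|_{Y_t}^2=2\pi\sum_{i<j}\|{\rm Res}_{ij}\gamma\|^2_{D_{ij}}.
$$
\end{lemma}

\begin{proof}
By a partition of unity, we may work in a unit polydisc with $t=z_0\cdots z_k$ and
$$
\gamma=g\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_k}{z_k}\wedge dz_{k+1}\wedge\cdots\wedge dz_n.
$$
For $k=0$ the contribution tends to $0$. For $k\geq1$, put $x_l=-\log|z_l|^2$ for $l\leq k$, so that $\sum x_l=1/\epsilon$ on $Y_t$. The measure $\sqrt{-1}\,dz_l\wedge d\bar z_l/|z_l|^2$ is $dx_l\,d\arg z_l$.

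Consider the region where $x_i$ and $x_j$ are the two largest of the $x_l$. There $|g|^2\leq Ce^{-x_l}$ for every other $l\leq k$, since $g$ vanishes on $\{z_i=z_j=z_l=0\}$. Use as variables $\epsilon x_i\in(0,1)$, $\arg z_i$, and the $z_l$ with $l\neq i,j$. For fixed values of these, $z_i$ and $z_j$ tend to $0$ with $t$. By dominated convergence, the contribution of the region tends to the local part of $2\pi\|{\rm Res}_{ij}\gamma\|^2_{D_{ij}}$.
\end{proof}

For $\beta\in\cH$, choose a minimizing family $(\beta_j)$ in the definition of $Q'$, depending linearly on $\beta$. Put $q(\beta)=Q'(\beta)/\nu$. The Euler-Lagrange equations are
\begin{equation}
\label{eq:EL}
\sum_{i\neq j}(\beta_j-\beta_i,\xi)_{D_{ij}}=0\qquad(j\neq0,\ \xi\in H^0(D_j,\Omega^{n-1})).
\end{equation}
They imply
\begin{equation}
\label{eq:q}
q(\beta)=\sum_{i\neq0}(\beta-\beta_i,\beta)_{D_{0i}}.
\end{equation}
Let $U\subset X$ be a union of small disjoint balls around the critical points, and put $\widetilde U=F^{-1}(U)$.

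\begin{lemma}
\label{lem:dual}
There is a section $\gamma\in H^0(\widetilde U,K_{Y/T})$ which vanishes at the triple points and whose restriction to each $D_j$ has residue $\beta_j-\beta_i$ along $D_{ij}$.
\end{lemma}

\begin{proof}
By the Grauert-Riemenschneider theorem in its analytic form \cite{Takegoshi}, $H^1$ of the canonical bundle vanishes on a projective resolution of a Stein space. This applies to $\widetilde U$ and to $D_0\cap\widetilde U$. On each $D_j\cap\widetilde U$, consider the residue sequence
$$
0\to K_{D_j}\to\sum_{i\neq j}K_{D_j}(D_{ij})\to\bigoplus_{i\neq j}K_{D_{ij}}\to0.
$$
The obstruction to lifting $(\beta_j-\beta_i)_i$ lies in $H^1(D_j\cap\widetilde U,K_{D_j})$. For $j=0$ this group is zero. For $j\neq0$, the component $D_j\subset\widetilde U$ is a compact K\"ahler manifold, and the group is dual to $\overline{H^0(D_j,\Omega^{n-1})}$. The pairing of the obstruction with $\bar\xi$ is a constant multiple of the sum in \eqref{eq:EL}. So the obstruction vanishes for every $j$.

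The lifts have opposite residues on the two sides of each $D_{ij}$, so they define a section of $K_{Y/T}$ on $Y_0\cap\widetilde U$. They have no iterated residues, so this section vanishes at the triple points. It extends to $\widetilde U$, because $K_{Y/T}(-Y_0)\cong K_Y$ and $H^1(\widetilde U,K_Y)=0$.
\end{proof}

\subsection{The small eigenvalues}
Let $\cH_t$ be the sum of the eigenspaces of $\square_s^{n-1,0}$ whose eigenvalues tend to $0$, and let $\Pi_t$ be the orthogonal projection onto it. By Proposition~\ref{prop:convergence}, $\cH_t$ converges to $\cH$.

Extend each $\beta_j$, linearly in $\beta$, to a smooth $(n-1,0)$-form $\widetilde\beta_j$ on $Y$. With $w_j=-\epsilon\varphi_j$ as before, put
$$
\beta^t=\sum_jw_j\widetilde\beta_j|_{Y_t}.
$$
These forms are uniformly bounded with respect to $\omega_Y$, and $\omega$ vanishes on $D_j$ for $j\neq0$. Hence $\beta^t\to\beta$, and so $\Pi_t\beta^t\to\beta$. Thus $\beta\mapsto\Pi_t\beta^t$ is an asymptotically isometric isomorphism $\cH\to\cH_t$.

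\begin{proposition}
\label{prop:energy}
For every $\beta\in\cH$, one has $\lim_{t\to0}\epsilon^{-1}\|\partial\Pi_t\beta^t\|^2=2\pi q(\beta)$.
\end{proposition}

\begin{proof}
We first prove the upper bound. We have
$$
\partial\beta^t=-\epsilon\sum_j\partial\varphi_j\wedge\widetilde\beta_j+\sum_jw_j\,\partial\widetilde\beta_j.
$$
The second sum has norm $O(\epsilon)$. Indeed, $\beta_j$ is closed, so $\partial\widetilde\beta_j|_{Y_t}=O(|t|^\delta)$ on $\Phi_t(\Omega_t\cap D_j)$. On the other components $\varphi_j$ is square integrable with respect to $\omega_Y^n$. The rest of $Y_t$ is handled by \eqref{eq:neck}.

The form $\sum_j\partial\varphi_j\wedge\widetilde\beta_j$ defines a smooth section of $K_{Y/T}$. Each of its terms has at most one logarithmic factor, so the section vanishes at the triple points. Its residues are $\pm(\beta_i-\beta_j)$. By Lemma~\ref{lem:norm}, $\epsilon^{-1}\|\partial\beta^t\|^2\to2\pi q(\beta)$. Since $\partial$ commutes with the Laplacian, $\|\partial\Pi_t\beta^t\|\leq\|\partial\beta^t\|$. This gives the upper bound.

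For the lower bound, take $\gamma$ from Lemma~\ref{lem:dual}. Let $\chi\in C_0^\infty(U)$ equal $1$ near the critical points. The support of $\bar\partial\chi$ avoids these points, so
$$
\Big|\int_{Y_t}\partial\Pi_t\beta^t\wedge\overline{\chi\gamma}\Big|
=\Big|\int_{Y_t}\Pi_t\beta^t\wedge\overline{\bar\partial\chi\wedge\gamma}\Big|
\longrightarrow\Big|\int_{D_0}\beta\wedge\overline{\bar\partial\chi\wedge\gamma}\Big|.
$$
As $\beta$ is closed, the residue formula on $D_0$ and \eqref{eq:q} show that the limit is $2\pi q(\beta)$. By Lemma~\ref{lem:norm}, we also have $\epsilon\|\chi\gamma\|^2_{Y_t}\to2\pi q(\beta)$. The Cauchy-Schwarz inequality gives $\liminf\epsilon^{-1}\|\partial\Pi_t\beta^t\|^2\geq2\pi q(\beta)$.
\end{proof}

By Proposition~\ref{prop:energy}, the eigenvalues of $\partial^*\partial$ on $\cH_t$ are
\begin{equation}
\label{eq:small}
\frac{\pi\mu'+o(1)}{\log|s|^{-1}},
\end{equation}
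where $\mu'$ runs over all eigenvalues of $Q'$. The space $\cH_t$ contains the holomorphic $(n-1)$-forms of $X_s$, and these are closed. Hence $\dim\ker Q'\geq h^{n-1,0}(X_s)$.

For the reverse inequality, note that $\ker Q'$ is a quotient of
$$
{\mathcal K}=\ker\Big(\bigoplus_jH^{n-1,0}(D_j)\to\bigoplus_{i<j}H^{n-1,0}(D_{ij})\Big).
$$
Steenbrink's weight spectral sequence for the limit mixed Hodge structure degenerates at $E_2$ \cite[Ch.\,11]{PeSt}. Its $E_1$-terms are sums of Tate twists of the cohomology groups of the strata, and the nontrivial twists have no part of type $(n-1,0)$. Therefore ${\mathcal K}$ is the $(n-1,0)$-part of ${\rm Gr}^W_{n-1}H^{n-1}_{\lim}$. Its dimension is at most that of the last step of the limit Hodge filtration, which is $h^{n-1,0}(X_s)$.

Thus $Q'$ has rank $N'$. It follows that $\partial^*\partial$ has exactly $N'$ nonzero eigenvalues on $\cH_t$, and that they are given by \eqref{eq:small} with $\mu'>0$. These are precisely the points of $\Lambda_{n-1}(s)$ which tend to $0$. Together with Proposition~\ref{prop:convergence}, this proves Theorem~\ref{thm:forms} (2) and (3). \qed

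\section{Examples}

In both examples, the fibers carry the restriction of a Fubini-Study metric for which a line has area $v$.

\begin{example}
Let $X_s=\{x^d+y^d+sz^d=0\}\subset{\mathbf P}^2$, as in \cite[Ex.\,8.1]{DY}. The total space is smooth. The fiber $X_0$ consists of $d$ lines, any two of which have intersection number $1$. The quadratic form in Corollary~\ref{cor:reduced} is that of the complete graph on $d$ vertices. Hence
$$
\lambda_k(s)=\frac{\pi d}{v\log|s|^{-1}}+O\Big(\frac1{(\log|s|^{-1})^2}\Big)\qquad(1\leq k\leq d-1).
$$
\end{example}

\begin{example}
Let $n\geq2$, and let $Z=\{P=0\}\subset{\mathbf P}^n$ be a smooth hypersurface of degree $d\geq2$. The hypersurfaces $X_s=\{P(x_0,\ldots,x_n)=sx_{n+1}^d\}$ degenerate to the cone over $Z$. A semi-stable reduction is obtained by putting $s=t^d$ and blowing up the vertex. Then $D_0$ is a ${\mathbf P}^1$-bundle over $Z$, $D_1\cong X_1$, and $D_{01}\cong Z$. We have $\cH\cong H^0(Z,K_Z)$ and $h^{n-1,0}(X_1)=0$, so $Q'(\beta)=(d/v)\|\beta\|^2$. By Theorem~\ref{thm:forms}, the operator $\square_s^{n,0}$ has exactly $\binom{d-1}{n}$ small eigenvalues. Each of them is asymptotic to $\pi d/(v\log|s|^{-1})$.
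\end{example}

\section{Problems}

The following questions are not settled here.

\begin{problem}
Can the series in Theorem~\ref{thm:main} (1) diverge when $n\geq2$? We expect so, on heuristic grounds. Near a triple point $xyz=t$, the neck over $z$ has length $1/\epsilon-\log|z|^{-2}$. Expanding its reciprocal in $\epsilon$ and integrating over $z$ produces coefficients of factorial growth.
\end{problem}

\begin{problem}
Do the eigenvalues in Theorem~\ref{thm:forms} have complete asymptotic expansions? What is the limit of the spectrum of $\square_s^{n,0}$ when the critical points of $f$ are not isolated?
\end{problem}

\end{document}
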